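\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\sU}{\mathsf U}
\newcommand{\sF}{\mathsf F}

\begin{document}

\title[Sharp localization rates for eigensections]{Sharp localization rates for eigensections of the Bochner-Schr\"odinger operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H_p=\frac1p\Delta^{L^p\otimes E}+V$ be the Bochner-Schr\"odinger operator on a manifold of bounded geometry, where $L$ has non-degenerate curvature. Kordyukov proved that eigensections of $H_p$ with eigenvalues in a gap of the local Landau levels decay like $e^{-c\sqrt p\,d}$, where $d$ is the distance to the classically allowed set. We determine the optimal rate. The factor $c\sqrt p$ can always be replaced by $T\sqrt{p\log p}$ with $T$ arbitrarily large. It can be replaced by $cp^{s/(2s-1)}$ for Gevrey data of order $s$, and by $cp$ for analytic data. More generally, we find the rate for every Denjoy-Carleman class and show by examples that it is sharp up to a constant factor. We also reduce the distance from the spectrum to the local Landau levels from $p^{-1/4}$ to the optimal order $p^{-1/2}$, and improve the off-diagonal estimates for spectral projections.
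\end{abstract}


\maketitle

\section{Introduction}
\subsection{The setting}
We work in the framework of Kordyukov \cite{K24}. Throughout, $(X,g)$ is a connected Riemannian manifold without boundary. It carries a Hermitian line bundle $L$ and a Hermitian vector bundle $E$, with Hermitian connections $\nabla^L$ and $\nabla^E$, and a self-adjoint endomorphism $V$ of $E$. All these data are smooth and of bounded geometry: the injectivity radius is positive, and $V$ and the curvatures $R^{TX}$, $R^L$, $R^E$ are bounded together with all their covariant derivatives. For $p\in\NN$, the Bochner-Schr\"odinger operator
\[
H_p=\frac1p\Delta^{L^p\otimes E}+V,\qquad \Delta^{L^p\otimes E}=(\nabla^{L^p\otimes E})^*\nabla^{L^p\otimes E},
\]
defined on the Sobolev space $H^2(X,L^p\otimes E)$, is self-adjoint in $L^2(X,L^p\otimes E)$.

Write the magnetic field $\mathbf B=iR^L$ as $\mathbf B_x(u,v)=g(B_xu,v)$. We require it to be uniformly non-degenerate. This means that $\dim X=2n$ and that the eigenvalues $\pm ia_j(x)$ of $B_x$ satisfy
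\[
0<b_0\le a_1(x)\le\dots\le a_n(x),\quad x\in X.
\]
Let $V_\mu(x)$ be the eigenvalues of $V(x)$ in increasing order. The local Landau levels at $x$ form the set
\[
\Sigma_x=\Big\{\sum_{j=1}^n(2k_j+1)a_j(x)+V_\mu(x)\,:\,\mathbf k\in\ZZ_+^n,\ 1\le\mu\le\operatorname{rank}E\Big\}.
\]
This is the spectrum of the model operator with constant magnetic field $\mathbf B_x$ and constant potential $V(x)$. We put $\Sigma=\bigcup_{x\in X}\Sigma_x$. The classically allowed set of a bounded interval $[a,b]$ is
\[
\cK_{[a,b]}=\{x\in X:\Sigma_x\cap[a,b]\ne\emptyset\}.
\]
The distance to the empty set is understood to be $+\infty$.

\subsection{Main results}
Our starting point is the following theorem.

\begin{theorem}[\cite{K24}]\label{t:old}
Let $\cK_{[a,b]}$ be compact. For some $\epsilon>0$ and all $p$, the spectrum of $H_p$ in $[a+\epsilon p^{-1/4},b-\epsilon p^{-1/4}]$ is discrete. If $[a',b']\subset(a,b)$, there are $C,c>0$ such that, for large $p$, the $L^2$ eigensections $u$ of $H_p$ with eigenvalues in $[a',b']$ satisfy
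\[
\int_Xe^{2c\sqrt p\,d(x,\cK_{[a,b]})}|u(x)|^2dx\le C\|u\|^2.
\]
\end{theorem}

We bring both assertions to their optimal order in $p$. For $\lambda\in\CC$, set
\[
\delta_\lambda(x)=\min\{1,d(\lambda,\Sigma_x)\}.
\]

\begin{theorem}\label{t:spectrum}
For any $K>0$, there is $C>0$ such that
\begin{equation}\label{e:lower}
\|\delta_\lambda u\|\le C\|(H_p-\lambda)u\|+Cp^{-1/2}\|u\|
\end{equation}
for all $p\in\NN$, $|\lambda|\le K$ and $u\in H^2(X,L^p\otimes E)$. Every point of $\sigma(H_p)\cap[-K,K]$ lies within distance $Cp^{-1/2}$ of $\Sigma$. If $\cK_{[a,b]}$ is compact, then, for some $\epsilon>0$ and all $p$, the spectrum of $H_p$ in $[a+\epsilon p^{-1/2},b-\epsilon p^{-1/2}]$ is discrete.
\end{theorem}

The optimal rate of decay depends on how fast the derivatives of the data grow. A \emph{weight sequence} is a positive sequence $M=(M_k)_{k\ge0}$ with $M_0=M_1=1$ and $M_k^2\le M_{k-1}M_{k+1}$. In particular, $M_k\ge1$. We say that the data are \emph{of class $M$} if there are $r_0,A>0$ with the following property. For every $x\in X$, there are coordinates $z\in B(0,r_0)\subset\RR^{2n}$ centered at $x$, with $g_{jk}(0)=\delta_{jk}$, and a unitary frame of $E$, in which each coefficient $f$ of $g$, $\mathbf B$, $V$ and of the connection form $\Gamma^E$ of $\nabla^E$ satisfies
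\begin{equation}\label{e:class}
|\partial^\alpha f(z)|\le A^{|\alpha|+1}|\alpha|!\,M_{|\alpha|},\quad \alpha\in\ZZ_+^{2n},\quad |z|<r_0.
\end{equation}

\emph{The data are always of class $M$ for some $M$.} Indeed, in normal coordinates and radially parallel frames, bounded geometry gives a uniform bound for the derivatives of each order, and any sequence indexed by $k\ge2$ is dominated by a weight sequence. We fix such an $M$ and define
\begin{equation}\label{e:rho}
\rho_p=\sup\Big\{r\in(0,1]:\inf_{k\ge0}M_kr^k\le e^{-pr^2}\Big\}.
\end{equation}
By monotonicity, the inequality in \eqref{e:rho} holds for all $r\in(0,\rho_p)$. Testing it with $r=T\sqrt{(\log p)/p}$ and a fixed $k>2T^2$, we see that
\begin{equation}\label{e:rho-large}
p\rho_p^2/\log p\to\infty,\quad p\to\infty.
\end{equation}

The data are called Gevrey of order $s\ge1$ if one can take $M_k=k!^{s-1}$, and analytic if $s=1$. For compact $X$, this covers data that are Gevrey or analytic in the usual sense. If $s=1$, then $\rho_p=1$. If $s>1$, the inequalities
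\begin{equation}\label{e:factorial}
e^{-\xi}\le\inf_{k\ge 0}k!\,\xi^{-k}\le2e^{-\xi/2},\quad\xi>0,
\end{equation}
applied to $\xi=r^{-1/(s-1)}$, give $\rho_p\asymp p^{-(s-1)/(2s-1)}$.

Here is our main result. It does not require $\cK_{[a,b]}$ to be compact.

\begin{theorem}\label{t:main}
For any $[a',b']\subset(a,b)$, there are $C,c>0$ and $p_0$ such that, for $p\ge p_0$, every $L^2$ eigensection $u$ of $H_p$ with eigenvalue in $[a',b']$ satisfies
\begin{equation}\label{e:main}
\int_Xe^{2cp\rho_p\,d(x,\cK_{[a,b]})}|u(x)|^2dx\le C\|u\|^2.
\end{equation}
In particular, the rate $c\sqrt p$ in Theorem~\ref{t:old} can be replaced by
\begin{enumerate}
\item $T\sqrt{p\log p}$, for any $T>0$ and $p\ge p_0(T)$, with no extra assumption;
\item $cp^{s/(2s-1)}$, if the data are Gevrey of order $s$;
\item $cp$, if the data are analytic.
\end{enumerate}
\end{theorem}

We deduce this from an estimate of Agmon type, which remains effective until the eigenvalue comes within $\mathcal O(p^{-1/2})$ of a local Landau level. Let
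\[
r_{\lambda,p}(x)=\min\{\delta_\lambda(x),\rho_p\},
\]
and let $d_{\lambda,p}$ be the distance defined by the degenerate metric $r_{\lambda,p}^2\,g$.

\begin{theorem}\label{t:agmon}
For any $K>0$, there are $C_*,C,c>0$ and $p_0$ with the following property. Let $p\ge p_0$, $|\lambda|\le K$ and
\[
\cK_{\lambda,p}=\{x\in X:\delta_\lambda(x)\le C_*p^{-1/2}\},\qquad \Phi_{\lambda,p}(x)=cp\,d_{\lambda,p}(x,\cK_{\lambda,p}).
\]
Then every $L^2$ solution of $H_pu=\lambda u$ satisfies
\[
\|e^{\Phi_{\lambda,p}}u\|\le C\|u\|,\qquad |u(x)|\le Cp^{n/2}e^{-\Phi_{\lambda,p}(x)}\|u\|,\quad x\in X.
\]
\end{theorem}

For example, suppose that the Landau levels cross $\lambda$ transversally, in the sense that $\delta_\lambda\ge c\min\{1,d\}$ with $d=d(\cdot,\cK_{[\lambda,\lambda]})$. Then $\Phi_{\lambda,p}\ge c'p\,d\min\{d,\rho_p\}-C$. So the eigensection obeys a Gaussian bound of width $p^{-1/2}$ up to distance $\rho_p$ from the interface $\cK_{[\lambda,\lambda]}$.

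The same method applies to spectral projections.

\begin{theorem}\label{t:kernel}
Suppose that $a<b$ do not belong to $\overline\Sigma$. There are $C,c>0$ such that, for large $p$, the kernel of the spectral projection $P_p$ of $H_p$ for $[a,b]$ satisfies
\[
|P_p(x_1,x_2)|\le Cp^n\exp\big(-cp\,d(x_1,x_2)\min\{d(x_1,x_2),\rho_p\}\big),\quad x_1,x_2\in X.
\]
\end{theorem}

Finally, the orders in Theorems~\ref{t:spectrum} and~\ref{t:main} cannot be improved.

\begin{theorem}\label{t:sharp}
\textup{(1)} There are analytic data on $\RR^2$, with $E$ of rank two, such that $\cK_{[1,2]}=\emptyset$ and $2-2\sqrt2\,p^{-1/2}+2p^{-1}\in\sigma_{\rm ess}(H_p)$ for all $p$.

\textup{(2)} For every weight sequence $M$, there are data of class $M$ on the flat cylinder $\RR_t\times(\RR/2\pi\ZZ)_y$, with $E$ of rank one, such that $\cK_{[-1/2,1/2]}$ is a non-empty subset of $\{|t|\le1\}$ and the following holds for some $C>0$. For every large $p$, the operator $H_p$ has an eigenfunction $u$ with eigenvalue in $[-\frac1{10},\frac1{10}]$ and
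\begin{equation}\label{e:sharp}
\int_{|t-\tau|\le3p^{-1/2}}|u|^2\,dt\,dy\ge e^{-Cp\rho_p|\tau|}\|u\|^2\quad\text{for all }|\tau|\ge1.
\end{equation}

\textup{(3)} For every sequence $T_p\to+\infty$, there is a weight sequence such that $p\rho_p\le T_p\sqrt{p\log p}$ for large $p$.
\end{theorem}

By (2), in every class the estimate \eqref{e:main} becomes false when $c$ is too large. By (2) and (3), the constant $T$ in Theorem~\ref{t:main} cannot be replaced by a sequence $T_p\to\infty$ that is independent of the data.

\subsection{Discussion}
The order $p^{-1/4}$ for the distance from $\sigma(H_p)$ to $\Sigma$ goes back to \cite{K22}. For compact $X$, Charles \cite{Charles} obtained $p^{-1/2}$. It is suggested in \cite{K24,K25b} that Charles's order is optimal and that the order in Theorem~\ref{t:old} can be improved. Theorems~\ref{t:spectrum} and~\ref{t:sharp} confirm both expectations. Special geometries allow better bounds. For instance, Faure \cite{Faure} has recently obtained bands of width $\mathcal O(p^{-1})$ for a class of compatible metrics on cotangent bundles.

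The rate $\sqrt p$ comes from conjugating $H_p$ by an exponential weight and treating the new terms as a perturbation, in the manner of Combes and Thomas \cite{CT}. This rate appears for eigensections in \cite{K24,K25a}, for spectral projections in \cite{KMM,K22,Faure}, and for eigenfunctions of Toeplitz operators in \cite{K18,Del20}.

Faster decay of eigenfunctions has been proved under analyticity assumptions. Erd\H os \cite{Erdos} and Nakamura \cite{Nak} treated planar operators with potentials analytic in the angular variable. Deleporte \cite{Del18} obtained $\mathcal O(e^{-cp})$ bounds for analytic Toeplitz operators on compact K\"ahler manifolds. Closest to the analytic case of Theorem~\ref{t:main} is the work of Guedes Bonthonneau, Raymond and V\~u Ng\d{o}c \cite{GRV}. They obtained the rate $p$ for the lowest eigenfunctions of a non-degenerate analytic magnetic well in $\RR^2$. Our results hold in all even dimensions, at all bounded energies and with no condition on the wells. They do not contain the theorem of \cite{GRV}, whose weight is quadratic near the bottom of the well, where ours is cubic. We also make no attempt to find the best constant $c$.

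The rates in Theorem~\ref{t:main} were first found in a different problem, the off-diagonal decay of the Bergman kernel of a positive holomorphic line bundle over a compact complex manifold. There Christ \cite{Ch13} proved the rate $T\sqrt{p\log p}$, having earlier constructed examples of slow decay \cite{Ch03}. Hezari and Xu \cite{HX} made his bound quantitative in Denjoy-Carleman classes and obtained the exponent $s/(2s-1)$. Theorem~\ref{t:kernel} extends estimates of this form to symplectic manifolds of bounded geometry and to higher Landau levels.

From \cite{Ch13,HX} we take the idea of replacing the data by analytic approximations on a shrinking ball. Those papers then use the analytic hypoellipticity of the Kohn Laplacian. We use an elementary argument instead, which also tracks the dependence on $d(\lambda,\Sigma_x)$. The model operator preserves the spaces of Hermite functions of bounded degree, and a Taylor term of order $j$ raises the degree by at most $j+2$. This permits an argument of Combes-Thomas type in the degree, and exponential decay in the degree corresponds to Gaussian decay in space. The use of Darboux coordinates follows \cite{K22,K24}. The first example in Theorem~\ref{t:sharp} is built on the exactly solvable Rashba Hamiltonian \cite{BR}. The second uses a mechanism found by Erd\H os \cite{Erdos}: slowly decaying Fourier coefficients of the potential obstruct Gaussian decay.

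Section~\ref{s:discrete} contains the basic local estimate and the proof of Theorem~\ref{t:spectrum}. Theorems~\ref{t:main}, \ref{t:agmon} and~\ref{t:kernel} are proved in Section~\ref{s:eigen}, and Theorem~\ref{t:sharp} in Section~\ref{s:sharp}.

\section{Discreteness of the spectrum}\label{s:discrete}

In this section and the next, $K>0$ is fixed and $\lambda\in\CC$ satisfies $|\lambda|\le K$. The letters $C,c$ denote positive constants that may change from line to line. They are independent of $p$, $\lambda$, the point $x$, the section $u$ and the parameter $N$ below.

\subsection{The local estimate}
For $x\in X$ and $\gamma>0$, we write
\[
\|u\|_x=\|u\|_{L^2(B(x,p^{-1/2}))},\qquad G_x=e^{-\gamma p\,d(x,\cdot)^2}\,\mathbf 1_{B(x,1)}.
\]
All our upper bounds follow from the next proposition.

\begin{prop}\label{p:local}
There are $\gamma,c_1\in(0,1]$, $C>0$ and $p_0$ such that, whenever $p\ge p_0$, $x\in X$ and the real number $N$ satisfies
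\begin{equation}\label{e:N}
1\le N\le c_1p\,r_{\lambda,p}(x)^2,
\end{equation}
we have, for all $u\in H^2(X,L^p\otimes E)$,
\begin{equation}\label{e:local}
\|u\|_x\le Ce^{-\gamma N}\|G_x^2u\|+Ce^N\delta_\lambda(x)^{-1}\|G_x^2(H_p-\lambda)u\|.
\end{equation}
\end{prop}

We postpone the proof to Section~\ref{s:proof-local} and first deduce Theorem~\ref{t:spectrum}.

\subsection{Proof of Theorem~\ref{t:spectrum}}
We need two consequences of bounded geometry. First, $\operatorname{vol}B(x,t)\asymp t^{2n}$ uniformly for $t\le1$, so Fubini's theorem gives
\begin{equation}\label{e:average}
c\|v\|^2\le p^n\int_X\|v\|_x^2\,dx\le e^{2\gamma}p^n\int_X\|G_xv\|^2dx\le C\|v\|^2.
\end{equation}
Second, the functions $a_j$ and $V_\mu$ are Lipschitz, by parallel transport and the min-max principle. Only finitely many $\mathbf k$ produce Landau levels in $[-K-1,K+1]$. Hence there is $\kappa>0$, independent of $\lambda$ and $p$, such that
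\begin{equation}\label{e:Lip}
\delta_\lambda\text{ and }r_{\lambda,p}\text{ are $\kappa$-Lipschitz on }X.
\end{equation}

Put $f=(H_p-\lambda)u$ and $\omega=\delta_\lambda+p^{-1/2}$. By \eqref{e:Lip}, we have $\omega(y)\le\omega(x)(1+\kappa\sqrt p\,d(x,y))$ for all $x,y$. Therefore
\[
\|\omega u\|_x\le C\omega(x)\|u\|_x,\qquad \omega(x)G_x^2\le C\omega G_x.
\]
Let $N\ge1$, and let $p$ be so large that $c_1p\rho_p^2\ge N$. If $c_1p\,\delta_\lambda(x)^2\ge N$, then Proposition~\ref{p:local} applies and $\omega(x)\le2\delta_\lambda(x)$. Otherwise, $\omega(x)\le C\sqrt{N/p}$. In both cases,
\[
\|\omega u\|_x\le Ce^{-\gamma N}\|G_x\omega u\|+Ce^N\|G_xf\|+C\sqrt{N/p}\,\|u\|_x.
\]
Squaring, integrating in $x$ and using \eqref{e:average}, we obtain
\[
\|\omega u\|\le Ce^{-\gamma N}\|\omega u\|+Ce^N\|f\|+C\sqrt{N/p}\,\|u\|.
\]
Fixing $N$ with $Ce^{-\gamma N}\le\frac12$ proves \eqref{e:lower} for large $p$. For the remaining $p$, it follows from $\delta_\lambda\le1$ after increasing $C$.

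If $\lambda\in\sigma(H_p)$, we apply \eqref{e:lower} to a Weyl sequence and find that $\min\{1,d(\lambda,\Sigma)\}\le Cp^{-1/2}$. As $d(\lambda,\Sigma)$ is bounded for $|\lambda|\le K$, the second assertion follows.

Finally, let $\cK_{[a,b]}$ be compact, take $K\ge|a|+|b|$, and suppose that $\lambda\in\sigma_{\rm ess}(H_p)$ lies in $[a+\epsilon p^{-1/2},b-\epsilon p^{-1/2}]$. Choose an orthonormal sequence $u_j$ with $(H_p-\lambda)u_j\to0$. It is bounded in $H^1$ and tends weakly to zero, so $\|u_j\|_{L^2(\cK_{[a,b]})}\to0$ by Rellich's theorem. Since $\epsilon p^{-1/2}\le b-a$, outside $\cK_{[a,b]}$ we have
\[
\delta_\lambda\ge\min\{1,\epsilon p^{-1/2}\}\ge\frac{\epsilon p^{-1/2}}{1+b-a}.
\]
This contradicts \eqref{e:lower} when $\epsilon>C(1+b-a)$. \qed

\subsection{Approximation by the model operator}
Fix $x\in X$ and write $a_j=a_j(x)$. On $\RR^{2n}$, let
\[
\theta=\frac12\sum_{j=1}^na_j(Z_{2j-1}dZ_{2j}-Z_{2j}dZ_{2j-1}),\qquad D_j=\frac{\partial}{\partial Z_j}-i\theta_j(Z).
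\]
The model operator
\[
\cH=-\sum_{j=1}^{2n}D_j^2+V(x)
\]
is self-adjoint in $L^2(\RR^{2n},E_x)$, with spectrum $\Sigma_x$. Let $\cD$ be the finite family of operators $1$, $D_j$, $D_jD_k$, where $1\le j,k\le2n$.

\begin{lemma}\label{l:normal}
There is $c_0\in(0,\frac14]$ with the following property. Put $R=c_0\sqrt p\,\rho_p$. For all large $p$ and all $x\in X$, there are coordinates $Z\in B(0,R)$ centered at $x$ and a unitary trivialization of $L^p\otimes E$ such that:
\begin{enumerate}
\item the matrix of the metric $pg$ lies between $\frac12$ and $2$ and has uniformly bounded first derivatives, and the connection form of $\nabla^{L^p\otimes E}$ is $\mathcal O(1+|Z|)$;
\item we have
\[
H_p=\cH+\sum_{Q\in\cD}(w_Q+e_Q)Q,
\]
where $|e_Q|\le e^{-R^2}$ on $B(0,R)$, and $w_Q$ extends holomorphically to $\{Z\in\CC^{2n}:|Z|<R\}$, with $|w_Q(Z)|\le Cp^{-1/2}(1+|Z|)$ there.
\end{enumerate}
\end{lemma}

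\begin{proof}
Start from the coordinates $z$ of \eqref{e:class}. After a rotation, which changes $A$ only by a dimensional factor, the value of $\mathbf B$ at the origin is $\mathbf B_0=\sum a_jdz_{2j-1}\wedge dz_{2j}$. Let $\rho=\rho_p/2$. We work on balls $|z|\le c\rho$, decreasing $c$ finitely many times. We call a function \emph{negligible} if it and its first derivatives are $\mathcal O(p^Ce^{-p\rho^2})$ on such a real ball.

By \eqref{e:rho}, there is $k=k(p)$ with $M_k\rho^k\le2e^{-p\rho^2}$. By \eqref{e:rho-large}, the right-hand side is less than $\rho^2$ for large $p$, so $k\ge3$. The sequence $M_j\rho^j$ is log-convex and is at most $\rho$ for $j=1$ and $j=k$. Hence
\[
M_j\rho^{j-1}\le1,\quad1\le j\le k.
\]
Let $f$ satisfy \eqref{e:class}, and let $\tilde f$ be its Taylor polynomial of degree $k-1$ at $0$. Suppose that $\sqrt{2n}A|z|\le\rho/2$. For $1\le j<k$, the homogeneous part of degree $j$ is bounded by $AM_j(\sqrt{2n}A|z|)^j\le C2^{-j}|z|$. Thus
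\begin{equation}\label{e:Taylor}
|\tilde f(z)-f(0)|\le C|z|,\quad z\in\CC^{2n},\ |z|\le c\rho,
\end{equation}
with $C$ independent of $k$. For real $z$ and $|\alpha|\le1$, Taylor's formula gives
\[
|\partial^\alpha(f-\tilde f)(z)|\le CkM_k(\rho/2)^{k-|\alpha|}\le C\rho^{-1}e^{-p\rho^2}.
\]
So $f-\tilde f$ is negligible.

The polynomial form $\tilde{\mathbf B}$ is real and closed, and we apply Moser's argument to it. For a closed two-form $\Omega$, let $I\Omega=\int_0^1t\,\Omega_{tz}(z,\cdot)\,dt$ be its radial primitive. Then $I\mathbf B_0=\theta$, written in the variable $z$. By \eqref{e:Taylor}, the form $\vartheta=I(\tilde{\mathbf B}-\mathbf B_0)$ is $\mathcal O(|z|^2)$ on the complex ball, and the forms $\mathbf B_t=\mathbf B_0+t\,d\vartheta$, $0\le t\le1$, have uniformly bounded inverses there. The equation $\mathbf B_t(\xi_t,\cdot)=-\vartheta$ therefore defines a holomorphic vector field $\xi_t=\mathcal O(|z|^2)$, real for real $z$. On a smaller ball, its flow $\varphi_t$ exists for $0\le t\le1$, and $\frac{d}{dt}\varphi_t^*\mathbf B_t=0$. The map $\varphi=\varphi_1$ is holomorphic, real for real $z$, and satisfies
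\[
\varphi^*\tilde{\mathbf B}=\mathbf B_0,\qquad|\varphi(z)-z|\le C|z|^2.
\]
Cauchy's inequalities give $|D\varphi(z)-\mathrm{Id}|\le C|z|$ and $|D^2\varphi|\le C$ on a smaller ball. In particular, $\varphi$ is a change of coordinates, and pull-back by $\varphi$ preserves negligible tensors.

The form $\theta'=\theta+\varphi^*I(\mathbf B-\tilde{\mathbf B})$ is a real primitive of $\varphi^*\mathbf B$. So, in the new coordinates, $L$ has a unitary frame in which $\nabla^L=d-i\theta'$, and $\theta'-\theta$ is negligible. Up to negligible terms, the new coefficients of $g$, $V$, $\Gamma^E$ are those of $\varphi^*\tilde g$, $\varphi^*\tilde V$, $\varphi^*\tilde\Gamma^E$. The latter are holomorphic and differ from their values at $0$ by $\mathcal O(|z|)$. By Cauchy's inequalities, their first derivatives are uniformly bounded on a smaller complex ball.

Now put $Z=\sqrt p\,z$. Then
\begin{gather*}
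H_p=-\sum_{j,l}g^{jl}\nabla_j\nabla_l-p^{-1/2}\sum_{j,l}|g|^{-1/2}\partial_{z_j}(|g|^{1/2}g^{jl})\nabla_l+V,\\
\nabla_j=D_j+p^{-1/2}\Gamma^E_j-ip^{1/2}(\theta'-\theta)_j,
\end{gather*}
where $g$, $V$, $\Gamma^E$ and $\theta'-\theta$ are written in the coordinates $z$ and evaluated at $z=Z/\sqrt p$. This gives (1). If we drop the negligible terms and expand, we obtain $\cH+\sum w_QQ$ with $w_Q$ as in (2). Only first derivatives of the coefficients occur in this expansion. The dropped terms therefore contribute coefficients $e_Q=\mathcal O(p^Ce^{-p\rho_p^2/4})$, which are at most $e^{-R^2}$ for large $p$ by \eqref{e:rho-large}.
\end{proof}

\subsection{Norm estimates for Hermite functions}
Consider the Gaussian
\[
\Psi(Z)=\exp\Big(-\frac14\sum_{j=1}^na_j(Z_{2j-1}^2+Z_{2j}^2)\Big).
\]
Let $\cP_m$ be the space of functions $q\Psi$, where $q$ is an $E_x$-valued polynomial on $\RR^{2n}$ of degree at most $m$. It is spanned by the Hermite eigenfunctions of degree at most $m$ of the harmonic oscillator $-\sum\partial_j^2+|\theta|^2$. The operators $Z_j$ and $D_j$ map $\cP_m$ to $\cP_{m+1}$. Put $C_0=8n/b_0$ and $\beta=1/(8C_0)$, and note that
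\begin{equation}\label{e:Psi}
\Psi^{1/2}\le e^{-3\beta|Z|^2}.
\end{equation}

\begin{lemma}\label{l:Hermite}
For $\phi\in\cP_m$ and $j\ge1$, we have
\begin{align}
\||Z|^j\phi\|&\le(C_0(m+j))^{j/2}\|\phi\|,\label{e:moment}\\
\|e^{2\beta|Z|^2}\phi\|&\le2^{(m+1)/2}\|\phi\|.\label{e:gauss}
\end{align}
If $\lambda\notin\Sigma_x$, then $\psi=(\cH-\lambda)^{-1}\phi$ belongs to $\cP_m$, and
\begin{equation}\label{e:res}
\|Q\psi\|\le C\delta_\lambda(x)^{-1}\|\phi\|,\quad Q\in\cD,
\end{equation}
with $C$ independent of $m$.
\end{lemma}

\begin{proof}
Writing $Z_l$ in terms of creation and annihilation operators, we get $\|Z_l\phi\|^2\le4b_0^{-1}(m+1)\|\phi\|^2$. Hence
\[
\||Z|^j\phi\|^2=\sum_{l_1,\dots,l_j}\|Z_{l_1}\cdots Z_{l_j}\phi\|^2\le C_0^j(m+1)\cdots(m+j)\|\phi\|^2.
\]
This implies \eqref{e:moment}, and also
\[
\|e^{2\beta|Z|^2}\phi\|^2\le\sum_{j\ge0}\binom{m+j}{j}(4\beta C_0)^j\|\phi\|^2=2^{m+1}\|\phi\|^2.
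\]

Next, let
\[
\Delta_0=-\sum_jD_j^2=-\sum_j\partial_j^2+|\theta|^2+2i\sum_j\theta_j\partial_j.
\]
The linear vector field $\sum\theta_j\partial_j$ annihilates $\Psi$. So $\cH$ preserves the finite-dimensional space $\cP_m$, and $\psi\in\cP_m$. By the spectral theorem, $\|\psi\|+\|\Delta_0\psi\|\le C\delta_\lambda(x)^{-1}\|\phi\|$. Integration by parts gives
\begin{gather*}
\sum_j\|D_j\psi\|^2=\langle\Delta_0\psi,\psi\rangle,\\
\sum_{j,k}\|D_jD_k\psi\|^2=\|\Delta_0\psi\|^2+\sum_k\langle[\Delta_0,D_k]\psi,D_k\psi\rangle.
\end{gather*}
Since $[\Delta_0,D_k]$ is a linear combination of the $D_j$ with bounded constant coefficients, \eqref{e:res} follows.
\end{proof}

\subsection{Proof of Proposition~\ref{p:local}}\label{s:proof-local}
We use the coordinates of Lemma~\ref{l:normal}. Unless stated otherwise, norms and inner products refer to the measure $dZ$. Write $\delta=\delta_\lambda(x)$, $f=(H_p-\lambda)u$ and
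\[
\sU=\|e^{-\beta|Z|^2}u\|_{L^2(B(0,R))},\qquad\sF=\|e^{-\beta|Z|^2}f\|_{L^2(B(0,R))}.
\]
Condition \eqref{e:N}, with $c_1\le1$, implies that
\begin{equation}\label{e:N2}
\sqrt{N/p}\le\sqrt{c_1}\,\delta,\qquad\delta^{-1}\le\sqrt p,\qquad N\le c_1c_0^{-2}R^2.
\end{equation}
Until we fix $c_1$, no constant $C$ or $c$ depends on it. Put $J=\lfloor R^2/(64C_0)\rfloor$. We take $c_1$ small enough that $N\le J$.

Let $\nu\,dZ$ be the volume form of $pg$. Choose $\chi\in C_c^\infty(B(0,R/4))$ with $0\le\chi\le1$, equal to $1$ on $B(0,R/8)$, whose first and second derivatives are uniformly bounded. Let $y_m$ be the norm of the orthogonal projection of $\chi\nu u$ onto $\cP_m$. By \eqref{e:gauss},
\begin{equation}\label{e:apriori}
y_m\le C2^{m/2}\sU,\quad m\ge0.
\end{equation}

\medskip
\emph{Step 1: the components of low degree.}
Expand $w_Q=\sum_{j\ge0}w_{Q,j}$ into homogeneous polynomials. Cauchy's inequality on complex lines through the origin gives
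\begin{equation}\label{e:wj}
|w_{Q,0}|\le Cp^{-1/2},\qquad|w_{Q,j}(Z)|\le Cp^{-1/2}R^{1-j}|Z|^j,\quad j\ge1.
\end{equation}
Let $m\le N$, let $\phi\in\cP_m$ have norm one, and put $\psi=(\cH-\bar\lambda)^{-1}\phi\in\cP_m$. Then
\begin{equation}\label{e:test}
(H_p-\bar\lambda)(\chi\psi)=\chi\phi+\chi\sum_{Q\in\cD}\sum_{j=0}^Jw_{Q,j}Q\psi+\sum_{Q\in\cD}e'_QQ\psi.
\end{equation}
Here $e'_Q$ is supported in $B(0,R/4)$ and consists of three terms. The first is $\chi e_Q$. The second is $\chi\sum_{j>J}w_{Q,j}$, which is $\mathcal O(4^{-J})$ by \eqref{e:wj}, because $R\le\sqrt p$. The third comes from $[H_p,\chi]$, which is a combination of $1$ and the $D_j$ with bounded coefficients supported in $|Z|\ge R/8$. Consequently,
\begin{equation}\label{e:eprime}
|e'_Q(Z)|\le Ce^{-cR^2}e^{\beta|Z|^2}.
\end{equation}

We take the inner product of \eqref{e:test} with $\nu u$. Since $H_p$ is symmetric with respect to $\nu\,dZ$, the left-hand side gives $\langle\nu f,\chi\psi\rangle$. By Lemma~\ref{l:Hermite} and \eqref{e:eprime},
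\[
|\langle\nu f,\chi\psi\rangle|\le C2^{m/2}\delta^{-1}\sF,\qquad|\langle\nu u,e'_QQ\psi\rangle|\le C2^{m/2}\delta^{-1}e^{-cR^2}\sU.
\]
In the second bound we may drop $\delta^{-1}$ after halving $c$, because $\delta^{-1}\le\sqrt p$ and $R^2/\log p\to\infty$.

For $0\le j\le J$, the function $w_{Q,j}Q\psi$ belongs to $\cP_{m+j+2}$. We have
\[
C_0(m+j+2)\le4C_0J\le R^2/16,\qquad m+j+2\le N(j+3).
\]
Hence \eqref{e:wj}, \eqref{e:moment}, \eqref{e:res} and \eqref{e:N2} yield
\[
\|w_{Q,j}Q\psi\|\le C\delta^{-1}p^{-1/2}\sqrt{m+j+2}\;4^{-j}\le C\sqrt{c_1}\sqrt{j+3}\;4^{-j}.
\]
Taking the supremum over $\phi$, we obtain, for $m\le N$,
\begin{equation}\label{e:recursion}
y_m\le C\sqrt{c_1}\sum_{j=0}^J\sqrt{j+3}\;4^{-j}y_{m+j+2}+C2^{m/2}\big(\delta^{-1}\sF+e^{-cR^2}\sU\big).
\end{equation}

The number $Y=\sup_{m\ge0}2^{-m}y_m$ is finite by \eqref{e:apriori}. Using \eqref{e:recursion} for $m\le N$ and \eqref{e:apriori} for $m>N$, we find that
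\[
Y\le C\sqrt{c_1}\,Y+C\big(\delta^{-1}\sF+e^{-cR^2}\sU+2^{-N/2}\sU\big).
\]
We now fix $c_1$ so small that $C\sqrt{c_1}\le\frac12$ and, by \eqref{e:N2}, $N\le cR^2$. Then $Y\le C(\delta^{-1}\sF+2^{-N/2}\sU)$. From now on, $m=\lfloor N/4\rfloor$, and we have shown that
\begin{equation}\label{e:low}
y_m\le C\big(2^{-N/4}\sU+2^{N/4}\delta^{-1}\sF\big).
\end{equation}

\medskip
\emph{Step 2: the components of high degree.}
Put $\eta=\Psi^{1/2}\chi\nu$ and $v=\eta u$. For any polynomial $q$ of degree at most $m$,
\[
|\langle v,q\Psi^{1/2}\rangle|=|\langle\chi\nu u,q\Psi\rangle|\le y_m\|q\Psi\|\le y_m\|q\Psi^{1/2}\|.
\]
The functions $q\Psi^{1/2}$ form the span of the Hermite eigenfunctions of degree at most $m$ of the oscillator $-\sum\partial_j^2+\frac14|\theta|^2$. On the orthogonal complement of this span, the oscillator is bounded below by $(m+1)b_0/2\ge Nb_0/8$. Therefore
\begin{equation}\label{e:split}
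\|v\|^2\le y_m^2+\frac CN\big(\|dv\|^2+\||Z|v\|^2\big).
\end{equation}

To estimate $dv$, we use the identity
\[
\|\nabla^{L^p\otimes E}(\eta u)\|^2=\Re\langle f+(\lambda-V)u,\eta^2u\rangle+\||d\eta|u\|^2,
\]
in which norms and inner products are those of the metric $pg$. By Lemma~\ref{l:normal}(1), these norms are uniformly equivalent to the Euclidean ones, and
\begin{gather*}
|dv|\le C|\nabla^{L^p\otimes E}v|+C(1+|Z|)|v|,\\
|d\eta|\le C(1+|Z|)\eta+C\Psi^{1/2}|d\chi|.
\end{gather*}
Together with \eqref{e:Psi}, this gives
\[
\|dv\|^2\le C\big(\|v\|^2+\||Z|v\|^2+\sF^2+e^{-cR^2}\sU^2\big).
\]
For any $\epsilon>0$, we split the integral at $|Z|^2=\epsilon N$ and use \eqref{e:Psi} again to get
\[
\||Z|v\|^2\le\epsilon N\|v\|^2+Ce^{-2\beta\epsilon N}\sU^2.
\]
Substituting into \eqref{e:split}, we obtain
\[
\|v\|^2\le y_m^2+C(\epsilon+N^{-1})\|v\|^2+C\sF^2+C\big(e^{-cR^2}+e^{-2\beta\epsilon N}\big)\sU^2,
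\]
with $C$ independent of $\epsilon$. Choose $\epsilon$ and $N_0$ with $C(\epsilon+N_0^{-1})\le\frac12$. For $N\ge N_0$, it follows from \eqref{e:low} and \eqref{e:N2} that
\begin{equation}\label{e:v}
\|v\|\le Ce^{-cN}\sU+Ce^N\delta^{-1}\sF.
\end{equation}
For $N<N_0$, the same inequality holds with a larger $C$, since $\|v\|\le C\sU$.

It remains to return to $X$. By Lemma~\ref{l:normal}(1), the ball $B(x,p^{-1/2})$ lies in $\{|Z|\le2\}$, where $\eta\ge c$. Also, $p\,d(x,\cdot)^2\le2|Z|^2$ in the chart. So the chart lies in $B(x,1)$, and $e^{-\beta|Z|^2}\le G_x^2$ there if $\gamma\le\beta/4$. Passing from $dZ$ to the volume form of $g$ multiplies all norms by $p^{-n/2}$, up to bounded factors. Thus \eqref{e:v} implies \eqref{e:local} for small $\gamma$. \qed

\section{Eigensection estimates}\label{s:eigen}

We now insert exponential weights into Proposition~\ref{p:local} and integrate over $x$.

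\subsection{Weight functions}
The factor $e^{-\gamma N}$ in \eqref{e:local} allows weights whose slope is of order $\sqrt{Np}$.

\begin{lemma}\label{l:weight}
Let $p$, $x$, $N$ and $u$ be as in Proposition~\ref{p:local}. Let $\Phi$ be a bounded continuous real function on $X$ such that
\begin{equation}\label{e:Phi}
|\Phi(y)-\Phi(x)|\le\frac\gamma4\big(N+p\,d(x,y)^2\big),\quad y\in X.
\end{equation}
Then, with $C$ independent of $\Phi$,
\begin{multline*}
\|e^\Phi u\|_x+e^{\Phi(x)}\|u\|_x\\
\le Ce^{-\gamma N/2}\|G_xe^\Phi u\|+Ce^{2N}\delta_\lambda(x)^{-1}\|G_xe^\Phi(H_p-\lambda)u\|.
\end{multline*}
\end{lemma}

\begin{proof}
By \eqref{e:Phi}, the left-hand side is at most $Ce^{\gamma N/4}e^{\Phi(x)}\|u\|_x$, and $e^{\Phi(x)}G_x^2\le e^{\gamma N/4}G_xe^\Phi$. Now apply \eqref{e:local}.
\end{proof}

For pointwise bounds we use the inequality
\begin{equation}\label{e:Sobolev}
|u(x)|\le Cp^{n/2}\sum_{j=0}^n\|H_p^ju\|_x,
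\end{equation}
valid for smooth $u$ and large $p$. It follows from interior elliptic estimates and the Sobolev embedding. Indeed, in normal coordinates dilated by $\sqrt p$ and in a radially parallel frame, $H_p$ is uniformly elliptic on the unit ball, with coefficients uniformly bounded in $C^\infty$.

\subsection{Proof of Theorems~\ref{t:agmon} and~\ref{t:main}}
Let $H_pu=\lambda u$. Take $c=\gamma c_1/(4+4\kappa)$ in the definition of $\Phi_{\lambda,p}$. The constant $C_*\ge c_1^{-1/2}$ will be chosen below, and $p$ is so large that $\rho_p\ge C_*p^{-1/2}$. For $S>0$, put $\Phi=\min\{S,\Phi_{\lambda,p}\}$. Integrating along a minimizing geodesic and using \eqref{e:Lip}, we get
\begin{equation}\label{e:slope}
\begin{aligned}
|\Phi(y)-\Phi(x)|&\le cp\big(r_{\lambda,p}(x)+\kappa d(x,y)\big)d(x,y)\\
&\le\frac\gamma4\big(c_1p\,r_{\lambda,p}(x)^2+p\,d(x,y)^2\big).
\end{aligned}
\end{equation}
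If $x\notin\cK_{\lambda,p}$, then Lemma~\ref{l:weight} applies with $N=c_1p\,r_{\lambda,p}(x)^2\ge c_1C_*^2$. If $x\in\cK_{\lambda,p}$, then $\Phi(x)=0$, and \eqref{e:slope} gives $\Phi\le c(C_*+\kappa)$ on $B(x,p^{-1/2})$. So, for all $x\in X$,
\begin{equation}\label{e:agmon-local}
\|e^\Phi u\|_x+e^{\Phi(x)}\|u\|_x\le Ce^{-\gamma c_1C_*^2/2}\|G_xe^\Phi u\|+2e^{c(C_*+\kappa)}\|u\|_x,
\end{equation}
where $C$ is independent of $C_*$ and $S$. By \eqref{e:average},
\[
\|e^\Phi u\|\le Ce^{-\gamma c_1C_*^2/2}\|e^\Phi u\|+Ce^{c(C_*+\kappa)}\|u\|.
\]
We fix $C_*$ so that the first coefficient is at most $\frac12$. Since $\Phi$ is bounded, the first term can be absorbed, and $\|e^\Phi u\|\le C\|u\|$. Then \eqref{e:agmon-local} gives $e^{\Phi(x)}\|u\|_x\le C\|u\|$, and \eqref{e:Sobolev} gives $e^{\Phi(x)}|u(x)|\le Cp^{n/2}\|u\|$. Letting $S\to\infty$ proves Theorem~\ref{t:agmon}.

Now let $\lambda\in[a',b']$ and $\epsilon_0=\min\{1,a'-a,b-b'\}$. Outside $\cK_{[a,b]}$ we have $\delta_\lambda\ge\epsilon_0$, and hence $r_{\lambda,p}\ge\epsilon_0\rho_p$. In particular, $\cK_{\lambda,p}\subset\cK_{[a,b]}$ for large $p$. Following a path from $x$ to $\cK_{\lambda,p}$ until it first meets $\cK_{[a,b]}$, we see that
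\[
d_{\lambda,p}(x,\cK_{\lambda,p})\ge\epsilon_0\rho_p\,d(x,\cK_{[a,b]}).
\]
Thus Theorem~\ref{t:agmon} implies \eqref{e:main}. The three special cases in Theorem~\ref{t:main} follow from \eqref{e:rho-large} and the values of $\rho_p$ computed after it. \qed

\subsection{Proof of Theorem~\ref{t:kernel}}
Let $\mathcal C\subset\CC$ be the circle with diameter $[a,b]$. There is $\epsilon_0>0$ such that $\delta_\lambda\ge\epsilon_0$ on $X$ for all $\lambda\in\mathcal C$. By Theorem~\ref{t:spectrum}, $\|(H_p-\lambda)^{-1}\|\le C$ on $\mathcal C$ for large $p$. Write $d=d(x_1,x_2)$ and $\epsilon=\min\{\epsilon_0\sqrt{c_1},\gamma/12\}$, and put
\[
N=\epsilon^2p\min\{d,\rho_p\}^2,\qquad\Phi=\frac\gamma2\sqrt{Np}\,\min\{d(\cdot,x_2),d\},\qquad\mathcal E=e^{-\gamma\sqrt{Np}\,d/4}.
\]
The upper bound in \eqref{e:N} and condition \eqref{e:Phi} hold at every $x\in X$. If $N$ exceeds a sufficiently large constant $N_1$, then Lemma~\ref{l:weight} and \eqref{e:average} give
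\[
\|e^\Phi u\|\le Ce^{2N}\|e^\Phi(H_p-\lambda)u\|,\quad u\in H^2(X,L^p\otimes E).
\]
Let $f$ be supported in $B(x_2,p^{-1/2})$. On a ball of radius $p^{-1/2}$, the function $\Phi$ differs from its value at the center by at most $N/2$. Therefore
\[
\|(H_p-\lambda)^{-1}f\|_{x_1}\le Ce^{3N-\gamma\sqrt{Np}\,d/2}\|f\|\le C\mathcal E\|f\|.
\]
If $N\le N_1$ and $p$ is large, then $d<\rho_p$ and $\mathcal E\ge e^{-\gamma N_1/(4\epsilon)}$, so the final bound holds in this case too.

Multiplying by $\lambda^j$ and integrating over $\mathcal C$, we get $\|H_p^jP_pf\|_{x_1}\le C\mathcal E\|f\|$ for $j\le2n$. By \eqref{e:Sobolev},
\[
|(H_p^jP_pf)(x_1)|\le Cp^{n/2}\mathcal E\|f\|,\quad j\le n.
\]
By duality, for any unit vector $e$ in the fiber over $x_1$, the section $P_p(\cdot,x_1)e$ satisfies $\|H_p^jP_p(\cdot,x_1)e\|_{x_2}\le Cp^{n/2}\mathcal E$ for $j\le n$. A second application of \eqref{e:Sobolev} gives $|P_p(x_2,x_1)|\le Cp^n\mathcal E$. \qed

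\section{Optimality}\label{s:sharp}

We prove the three parts of Theorem~\ref{t:sharp} in turn.

\subsection{The distance to the Landau levels}
Let $X=\RR^2$, let $L$ and $E=X\times\CC^2$ be trivial, and let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. Take
\[
\nabla^L=d-ix_1dx_2,\qquad\nabla^E=d+i\sigma_1dx_1+i\sigma_2dx_2,\qquad V=-\sigma_3+\tfrac12e^{-|x|^2}.
\]
These data are analytic and of bounded geometry. We have $\Sigma_x=2\ZZ_++\frac12e^{-|x|^2}$, so $\cK_{[1,2]}=\emptyset$.

Put $\Pi_1=-i\partial_1$, $\Pi_2=-i\partial_2-px_1$ and $\mathsf D=\sigma_1\Pi_1+\sigma_2\Pi_2$. Since $[\Pi_1,\Pi_2]=ip$, we have $\mathsf D^2=\Pi_1^2+\Pi_2^2-p\sigma_3$, and
\[
H_p=\frac1p\sum_{j=1}^2(\Pi_j+\sigma_j)^2+V=\frac1p(\mathsf D^2+2\mathsf D+2)+\tfrac12e^{-|x|^2}.
\]
The number $2p$ is an eigenvalue of $\mathsf D^2$ of infinite multiplicity, and $\sigma_3$ anticommutes with $\mathsf D$. So $-\sqrt{2p}$ is an eigenvalue of $\mathsf D$ of infinite multiplicity. The last term of $H_p$ is a relatively compact perturbation, and part (1) follows from Weyl's theorem.

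\subsection{The rate of decay}
On $X=\RR_t\times(\RR/2\pi\ZZ)_y$, take $\nabla^L=d-it\,dy$, the trivial line bundle $E$ with the trivial connection, and $V=-e^{-t^2}-W(y)$, where
\[
W(y)=\sum_{\ell\in\ZZ\setminus\{0\}}w_\ell e^{i\ell y},\qquad w_\ell=\frac1{40\ell^2}\inf_{j\ge0}\frac{j!\,M_j}{|\ell|^j}.
\]
Then $W$ is real and $|W^{(j)}|\le\frac1{10}j!M_j$ for all $j\ge0$. The $j$th derivative of $e^{-t^2}$ is bounded by $e\,j!$, so the data are of class $M$. The local Landau levels are $2k+1-e^{-t^2}-W(y)$. Since $e^{-1}<\frac25$, we have
\[
\{t=0\}\subset\cK_{[-1/2,1/2]}\subset\{|t|\le1\}.
\]

Let $\lambda=\inf\sigma(H_p)$. From $\frac1p\Delta^{L^p}\ge1$, we get $\lambda\ge-\frac1{10}$. The test function $e^{-pt^2/2}$ gives $\lambda\le1-\sqrt{p/(p+1)}\le\frac1{10}$ for $p\ge5$. As $e^{-t^2}$ is a relatively compact perturbation, $\sigma_{\rm ess}(H_p)\subset[\frac9{10},\infty)$. So $\lambda$ is an eigenvalue. Write a normalized eigenfunction as
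\[
u(t,y)=\frac{p^{1/4}}{\sqrt{2\pi}}\sum_{k\in\ZZ}u_k(s)e^{iky},\qquad s=\sqrt p\,t,\qquad\sum_k\|u_k\|^2_{L^2(\RR)}=1.
\]
On the $k$th component, $\frac1p\Delta^{L^p}$ acts as $h_k=-\partial_s^2+(s-s_k)^2$, where $s_k=k/\sqrt p$. Since $w_\ell\ge0$, replacing each $u_k$ by $|u_k|$ preserves the norm and does not increase the quadratic form of $H_p$. We may therefore choose $u$ with $u_k\ge0$ for all $k$. Put
\[
I_k=[s_k-2,s_k+2],\qquad\mu_k=\int_{I_k}u_k(s)\,ds.
\]

We first find one index for which $\mu_k$ is not too small. We have
\[
1\le\sum_k\langle h_ku_k,u_k\rangle=\lambda+\langle(e^{-t^2}+W)u,u\rangle\le\tfrac65.
\]
The lower bound gives $\langle e^{-t^2}u,u\rangle\ge\frac45$, and hence $\int_{|t|>1}|u|^2\le\frac13$. The upper bound gives $\sum_k\int_{\RR\setminus I_k}u_k^2\le\frac3{10}$ and $\sup u_k^2\le2\|u_k\|\|u_k'\|\le4$. The interval $I_k$ meets $\{|s|\le\sqrt p\}$ only if $|k|\le3p$. Thus $\sum_{|k|\le3p}\int_{I_k}u_k^2\ge\frac13$, and there is $k_0$ with
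\begin{equation}\label{e:start}
|k_0|\le3p,\qquad\mu_{k_0}\ge\frac1{42p}.
\end{equation}

Next we propagate this bound. For any $\ell\ne0$, the eigenvalue equation gives
\[
(h_k+1)u_k=(1+\lambda+e^{-s^2/p})u_k+\sum_{\ell'\ne0}w_{\ell'}u_{k-\ell'}\ge w_\ell u_{k-\ell}.
\]
The heat kernel of $h_k$ is positive and is given by Mehler's formula. Keeping only $\xi\in[1,2]$ in $(h_k+1)^{-1}=\int_0^\infty e^{-\xi(h_k+1)}d\xi$, we obtain
\[
(h_k+1)^{-1}(s,s')\ge c\exp\big(-C(s-s_k)^2-C(s'-s_k)^2\big),
\]
with absolute constants. Restricting to $s\in I_k$ and $s'\in I_{k-\ell}$, we conclude that
\begin{equation}\label{e:hop}
\mu_k\ge c\,w_\ell\,e^{-C\ell^2/p}\mu_{k-\ell}.
\end{equation}

Let $r=2\rho_p$. Then $M_jr^j\ge e^{-pr^2}$ for all $j$. This follows from \eqref{e:rho} if $r\le1$, and from $M_j\ge1$ if $r>1$. For $1\le|\ell|\le2p\rho_p$ and large $p$, \eqref{e:factorial} and \eqref{e:rho-large} now give
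\[
w_\ell\ge\frac1{40\ell^2}e^{-pr^2-r|\ell|}\ge e^{-9p\rho_p^2}.
\]
For these $\ell$, inequality \eqref{e:hop} implies $\mu_k\ge e^{-Cp\rho_p^2}\mu_{k-\ell}$.

Given $|\tau|\ge1$, let $k$ be an integer nearest to $p\tau$. Then $|k-k_0|\le5p|\tau|$. So $k$ can be reached from $k_0$ in at most $6|\tau|/\rho_p$ integer steps, each of length at most $\lceil p\rho_p\rceil\le2p\rho_p$. By \eqref{e:start} and \eqref{e:rho-large}, we get $\mu_k\ge e^{-Cp\rho_p|\tau|}$. If $s\in I_k$, then $|t-\tau|\le3p^{-1/2}$. By Parseval's identity in $y$, the left-hand side of \eqref{e:sharp} is therefore at least $\int_{I_k}u_k^2\ge\mu_k^2/4$. This proves part (2).

\subsection{General smooth data}
Let $T_p\to+\infty$. For $k\ge2$, let $q_k$ be the largest element of the finite set $\{1\}\cup\{p:T_p^2<k\}$. Define a weight sequence by $M_0=M_1=1$ and
\[
M_k=\max\{q_k^{k/2},M_{k-1}^2/M_{k-2}\},\quad k\ge2.
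\]
Suppose that $p\ge3$ and $T_p\ge1$, and put $r=T_p\sqrt{(\log p)/p}\ge p^{-1/2}$. If $k\le T_p^2$, then $M_kr^k\ge p^{-T_p^2/2}$. If $k>T_p^2$, then $p\le q_k$ and $M_kr^k\ge1$. Hence
\[
\inf_{k\ge0}M_kr^k\ge p^{-T_p^2/2}>e^{-pr^2},
\]
so $\rho_p\le r$. This proves part (3) and completes the proof of Theorem~\ref{t:sharp}. \qed

\end{document}
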